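# A short proof of global stability for Boltzmann mixtures of monatomic and polyatomic gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso and Li proved that the Boltzmann system for a mixture of monatomic and polyatomic gases is globally well posed near equilibrium, with decay $(1+t)^{-3/4}$ in $\mathbb R^3$ and exponential decay on $\mathbb T^3$. We give a short, self-contained proof that never computes the integral kernel of the linearized operator. Two elementary averages over spheres handle all masses and collision types at once, and one commutator replaces the macroscopic equations. The proof also lowers the required weight exponent from $\beta>6$ to $\beta>\gamma+5/2$, where $\gamma\in[0,1]$ is the hard-potential exponent.

## 1. Introduction

### 1.1 The model

There are finitely many species $i$, with masses $m_i>0$. A particle has state $z=(i,v,I)$ with $v\in\mathbb R^3$.

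- For a polyatomic species with $\delta_i\ge2$ internal degrees of freedom, $I>0$ and $a_i=\delta_i/2-1\ge 0$.
- For a monatomic species, $I=0$ and $a_i=0$. Factors with exponent $a_i$ are read as $1$, and there is no integration in $I$.

Let $Z$ be the set of states. The measure $dz$ sums over $i$ and integrates in $v$ and $I$. Fix constants $c_i>0$ and put
$$
M(z)=c_iI^{a_i}e^{-m_i|v|^2/2-I},\qquad \langle z\rangle=1+|v|+\sqrt I,\qquad w=\langle z\rangle^\beta .
$$

For a pair $z=(i,v,I)$, $z_*=(j,v_*,I_*)$ set
$$
u=v-v_*,\qquad V=\frac{m_iv+m_jv_*}{m_i+m_j},\qquad \mu=\frac{m_im_j}{m_i+m_j},\qquad E=\frac\mu2|u|^2+I+I_* .
$$
A collision is specified by $\theta=(\sigma,\xi,\xi_*)$, where $\sigma\in\mathbb S^2$, $\xi,\xi_*\ge0$ and $R:=1-\xi-\xi_*\ge0$. The outgoing states $z'=(i,v',I')$ and $z_*'=(j,v_*',I_*')$ are given by
$$
v'=V+\frac{\sqrt{2\mu RE}}{m_i}\,\sigma,\qquad v_*'=V-\frac{\sqrt{2\mu RE}}{m_j}\,\sigma,\qquad I'=\xi E,\qquad I_*'=\xi_*E. \tag{1}
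$$
Let $d\theta=R^{1/2}\,d\sigma\,d\xi\,d\xi_*$, where $d\sigma$ is the uniform probability measure. The share $\xi$ or $\xi_*$ of a monatomic particle is $0$, and its differential is omitted.

With the usual abbreviations $F_*=F(z_*)$, $F'=F(z')$, $F_*'=F(z_*')$, the Boltzmann system is
$$
\partial_tF+v\cdot\nabla_xF=Q(F,F):=\iint b\,\big(JF'F_*'-FF_*\big)\,d\theta\,dz_*,\qquad x\in\Omega, \tag{2}
$$
where $\Omega=\mathbb R^3$ or $\mathbb T^3$, and
$$
b=B(z,z_*,\theta)\,\xi^{a_i}\xi_*^{a_j},\qquad J=\Big(\frac I{I'}\Big)^{a_i}\Big(\frac{I_*}{I_*'}\Big)^{a_j}=\frac{MM_*}{M'M_*'} .
$$
We make two assumptions.

**(H1) Hard potentials.** $C^{-1}E^{\gamma/2}\le B\le CE^{\gamma/2}$ for some $\gamma\in[0,1]$.

**(H2) Symmetry and microreversibility.** The measure $d\Lambda=bMM_*\,d\theta\,dz_*\,dz$ on quadruples $(z,z_*,z',z_*')$ is invariant under $(z,z')\leftrightarrow(z_*,z_*')$ and under $(z,z_*)\leftrightarrow(z',z_*')$.

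This is the Borgnakke–Larsen model of [1, §1.1], with $\gamma=1-\eta$ and its four collision operators written as one. For two polyatomic particles, the variables $(R,r)$ used there are related to ours by $\xi=r(1-R)$ and $\xi_*=(1-r)(1-R)$. Assumption (H1) is [1, (1.8)], and (H2) is [1, (1.5)–(1.6)].

We read the evident misprints in [1] as in [3], whose formulation it follows. In particular, the conservation laws in (1.4) carry the masses, the right side of (1.5) is $W_{ji}$, and the energy in (1.12) is $m_i|v|^2+2I$.

### 1.2 The theorem

Suprema in $x$ and $z$ are essential suprema. Define
$$
[f]_q=\sup_z\,w(z)\|f(\cdot,z)\|_{L^q(\Omega)},\qquad \|f\|_X=[f]_2+[f]_\infty,\qquad \|f\|_Y=[f]_1+[f]_\infty .
$$
Then $\|f\|_X\le2\|f\|_Y$. On $\mathbb T^3$ both norms are equivalent to $[f]_\infty$.

A *mild solution* is a function $F=M+\sqrt Mf$ that satisfies (2) integrated along the lines $t\mapsto x+tv$, with $[f(t)]_\infty$ locally bounded in $t$. Let $\mathcal N$ be the finite-dimensional space of functions
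$$
\sqrt M\,\Big(\alpha_i+m_i\,p\cdot v+\alpha_0\big(\tfrac12m_i|v|^2+I\big)\Big),
$$
with constant scalars $\alpha_i,\alpha_0$ and a constant vector $p$. Let $P$ be the orthogonal projection of $H=L^2(Z)$ onto $\mathcal N$.

**Theorem.** *Assume* (H1), (H2) *and $\beta>\gamma+5/2$. There are $\varepsilon,\lambda,C>0$ with the following property. If $F_0=M+\sqrt Mf_0\ge0$ and $\|f_0\|_Y\le\varepsilon$, then* (2) *has exactly one global mild solution with datum $F_0$. It is nonnegative, and*
$$
\|f(t)\|_X\le \frac{C\|f_0\|_Y}{\omega(t)}
$$
*in each of the following cases:*

1. *$\Omega=\mathbb R^3$ and $\omega(t)=(1+t)^{3/4}$;*
2. *$\Omega=\mathbb T^3$, $P\int f_0\,dx=0$ and $\omega(t)=e^{\lambda t}$;*
3. *$\Omega=\mathbb T^3$ and $\omega(t)=1$.*

The condition in case 2 says that $F_0$ and $M$ have the same species masses, total momentum and total energy. So the theorem contains [1, Theorem 1.1], which is the range $\beta>6$, $0<\gamma\le1$.

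### 1.3 Previous work

To our knowledge, Alonso and Li [1] give the only previous proof for this model. They use the $L^2$–$L^\infty$ method of Ukai–Yang [15] and Guo [9]. On the torus, Briant and Daus [6] had treated monatomic mixtures, and Duan and Li [7] a single polyatomic gas; see also Ko and Son [12]. Bernhoff [3] extended Grad's compactness theorem [8] to the present mixtures, and [4] surveys such results.

More recent papers treat renormalized solutions of these mixtures [13], and monatomic mixtures with soft potentials [18] or large-amplitude data [11].

### 1.4 What is new

The main contribution is the proof of Lemma 2. It gives two bounds for the integral part $K$ of the linearized operator: decay at large energy, and an $L^2\to L^\infty$ bound at bounded energy. These two bounds yield both the compactness of $K$ and the passage from $L^2$ to $L^\infty$.

| Step | In [1] | Here |
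|---|---|---|
| Bounds for $K$ | Twelve kernels, equal and unequal masses treated separately, up to six regions for one kernel | Two sphere averages |
| $L^2$ decay | Macroscopic moment system and three coupled estimates | One commutator |
| $L^2$ to $L^\infty$ | Four families of double-collision terms, five regions, smooth approximation of kernels | One cutoff and one splitting of a time integral |
| Nonlinear step | A further Duhamel expansion with a change of weight | Direct contraction |

We also write out the proofs of uniqueness, positivity and existence in case 3, which are part of the statement in [1]. We do not recover the finer kernel estimates of [1], since the theorem does not need them.

No result from kinetic theory is used without proof. The outside tools are textbook functional analysis, including Weyl's theorem that a compact self-adjoint perturbation preserves the essential spectrum.

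Several ideas are borrowed. Using a single measure space of states follows Borsoni, Bisi and Groppi [5]. Obtaining the spectral gap from compactness is Grad's argument [8]. Iterating Duhamel's formula twice goes back to Vidav [16] and Guo [9]. Section 4 uses a compensating function in the sense of Kawashima [10]; see [2] for an abstract construction. We obtain ours by compressing to finite rank the mixed derivative term of Mouhot–Neumann [14] and Villani [17].

## 2. Collision estimates

Constants $c,C>0$ depend only on the model and on $\beta$, unless a subscript shows otherwise. We write $|\cdot|_\infty$ for the unweighted supremum norm.

Substituting $F=M+\sqrt Mf$ in (2) gives
$$
\partial_tf+v\cdot\nabla_xf+\nu f=Kf+\Gamma(f,f). \tag{3}
$$
Here $\nu=\iint bM_*\,d\theta\,dz_*$, $\Gamma=\Gamma^+-\Gamma^-$, and
$$
\Gamma^+(f,g)=\iint b\sqrt{JM_*}\,f'g_*'\,d\theta\,dz_*,\qquad \Gamma^-(f,g)=\iint b\sqrt{M_*}\,fg_*\,d\theta\,dz_*,
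$$
$$
Kf=\Gamma^+(f,\sqrt M)+\Gamma^+(\sqrt M,f)-\Gamma^-(\sqrt M,f).
$$
Let $\bar K$ be the same sum with three plus signs, so that $|Kf|\le\bar K|f|$. For $N\ge1$ put $K_N=\mathbf 1_{\{\langle z\rangle\le N\}}K$.

We record three elementary facts. First, $I,I_*\le E$ gives $J\le\xi^{-a_i}\xi_*^{-a_j}$. Hence
$$
b+b\sqrt J\le CE^{\gamma/2}. \tag{4}
$$
This removes the exponents $a_i$ from all upper bounds.

Second, $\langle z\rangle^2$ is comparable to $1+\frac12m_i|v|^2+I$, and collisions conserve the total energy. Hence
$$
w\le Cw'w_*',\qquad w\sqrt M\le Ce^{-c\langle z\rangle^2}. \tag{5}
$$

Third, the triangle inequality gives
$$
c\,\frac{\langle z\rangle}{\langle z_*\rangle}\le\sqrt{1+E}\le C\langle z\rangle\langle z_*\rangle,\qquad\text{so}\qquad \int\sqrt{M_*}\,(1+E)^{s/2}\,dz_*\le C_s\langle z\rangle^s\quad(s\in\mathbb R). \tag{6}
$$

The only geometry we need is the following classical calculation.

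**Lemma 1 (two sphere averages).** *Fix $c>0$. For $y\in\mathbb R^3$, $r,\rho>0$ and $\phi\in L^2(\mathbb R^3)$,*
$$
\int e^{-c|y+\rho\sigma|^2}\,d\sigma\le\frac C{1+\rho^2}, \tag{7}
$$
$$
\iint|\phi(y+r\sigma_1+\rho\sigma)|\,d\sigma_1\,d\sigma\le\frac{\|\phi\|_{L^2}}{r^{1/2}\rho}. \tag{8}
$$

*Proof.* For a fixed unit vector $\sigma_1$, the product $\sigma_1\cdot\sigma$ is uniformly distributed on $[-1,1]$. Therefore, for $h\ge0$,
$$
\int h(|r\sigma_1+\rho\sigma|)\,d\sigma=\frac1{2r\rho}\int_{|r-\rho|}^{r+\rho}h(s)\,s\,ds. \tag{9}
$$
The integral in (7) is at most $1$. If $|y|\ge\rho/2$, it is at most $C\rho^{-2}$ by (9). Otherwise it is at most $e^{-c\rho^2/4}$. This proves (7).

The random vector $\mathsf y=r\sigma_1+\rho\sigma$ has a rotation-invariant law. By (9), its density is $(8\pi r\rho|\mathsf y|)^{-1}$ on a spherical shell of thickness at most $2r$, and zero elsewhere. The squared $L^2$ norm of this density is at most $(8\pi r\rho^2)^{-1}$. Cauchy–Schwarz gives (8). ∎

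**Lemma 2.** *For every $\beta\ge0$ and all functions $f,g$ on $Z$:*

*(a) $c\langle z\rangle^\gamma\le\nu\le C\langle z\rangle^\gamma$, and $w|\Gamma^\pm(f,g)|\le C\nu\,|wf|_\infty|wg|_\infty$.*

*(b) $w\bar K(1/w)\le C\langle z\rangle^{\gamma-2}\le C\langle z\rangle^{-1}$.*

*(c) $\bar K|f|(z)\le C_N\|f\|_H$ whenever $\langle z\rangle\le N$.*

*Proof.* (a) By (H1), $\int b\,d\theta\ge cE^{\gamma/2}$. On the set $\{|v_*|\ge1,\ v\cdot v_*\le0\}$ we have $E\ge c\langle z\rangle^2$, and the integral of $M_*$ over this set is bounded below uniformly in $v$. This gives the lower bound for $\nu$. The upper bounds follow from (4), (5) and (6).

For (b) and (c), note first that
$$
\Gamma^-(\sqrt M,|f|)\le C\sqrt M\langle z\rangle^\gamma\int\sqrt{M_*}\langle z_*\rangle^\gamma|f_*|\,dz_* .
$$
So the loss term satisfies both bounds, and only the two gain terms remain.

(b) By (4) and (5), their contribution to $w\bar K(1/w)$ is at most
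$$
C\iint\sqrt{M_*}\,E^{\gamma/2}\big(e^{-c|v'|^2}+e^{-c|v_*'|^2}\big)\,d\theta\,dz_* .
$$
By (1) and (7), the $\sigma$-average of the bracket is at most
$$
\frac{C}{1+RE}\le\frac{C}{R(1+E)} .
$$
Since $\int R^{-1}d\theta<\infty$, the claim follows from (6) with $s=\gamma-2$.

(c) Fix $z$ with $\langle z\rangle\le N$, and fix the species $j$ of $z_*$. By (5) and (6), $\sqrt{M_*}E^{\gamma/2}\le C_Ne^{-c_NE}$. Since $M$ is bounded, (4) reduces the claim to
$$
\iint e^{-c_NE}|f(\zeta)|\,d\theta\,dz_*\le C_N\|f\|_H\qquad\text{for }\zeta=z'\text{ and }\zeta=z_*'. \tag{10}
$$

Use $u$ in place of $v_*$, and write $u=|u|\sigma_1$. The point is to average over the incoming direction $\sigma_1$ together with the outgoing direction $\sigma$. Neither $E$ nor the internal energy $I_\zeta$ of $\zeta$ depends on these directions. By (1), the velocity of $\zeta$ is
$$
v-r\sigma_1\pm\rho\sigma,
$$
where $r$ and $\rho$ are fixed positive multiples of $|u|$ and $\sqrt{RE}$.

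Let $\Phi(I)$ be the $L^2_v$ norm of $f$ at internal energy $I$, for the species of $\zeta$. Then (8) gives
$$
\iint|f(\zeta)|\,d\sigma_1\,d\sigma\le C|u|^{-1/2}(RE)^{-1/2}\,\Phi(I_\zeta).
$$
The factor $R^{-1/2}$ cancels the factor $R^{1/2}$ in $d\theta$. If $\zeta$ is monatomic, then $\Phi\le\|f\|_H$. Otherwise $I_\zeta$ is $\xi E$ or $\xi_*E$, and $\int_0^1\Phi(\xi E)\,d\xi\le E^{-1/2}\|f\|_H$ by Cauchy–Schwarz. Since $E\ge c|u|^2$, in either case
$$
\iint|f(\zeta)|\,d\sigma_1\,d\theta\le C\big(|u|^{-3/2}+|u|^{-5/2}\big)\|f\|_H .
$$
The right side is integrable against $e^{-c_NE}|u|^2\,d|u|\,dI_*$. This proves (10). ∎

Part (c) also shows that the gain terms are unchanged when their arguments are modified on null sets. Put $\nu_0=\inf\nu>0$.

Now let $f$ and $g$ depend on $x$ as well. Minkowski's inequality moves the $L^q_x$ norm inside the collision integrals. With Hölder's inequality, parts (a) and (b) give
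$$
\|\Gamma(f,g)/\nu\|_Y\le C\|f\|_X\|g\|_X, \tag{11}
$$
$$
\|Kf\|_X+\|K_Nf\|_X\le C\|f\|_X,\qquad \|(K-K_N)f\|_X\le CN^{-1}\|f\|_X. \tag{12}
$$

## 3. The spectral gap

Let $L=\nu-K$, with domain $\{f\in H:\nu f\in H\}$. Write $f^\perp=f-Pf$, and let $(\cdot,\cdot)$ be the inner product of $H$.

**Lemma 3.** *The operator $K$ is bounded on $H$. The operator $L$ is self-adjoint, $\ker L=\mathcal N$, and*
$$
(Lf,f)\ge c\|f^\perp\|_H^2 .
$$
*Moreover, $P\Gamma(f,f)=0$ whenever $|wf|_\infty<\infty$.*

*Proof.* It suffices to consider real functions. Write $f=\sqrt M\phi$ and $g=\sqrt M\psi$.

*Compactness.* For $f,g\ge0$,
$$
\int g\,\bar Kf\,dz=\int(\phi'+\phi_*'+\phi_*)\,\psi\,d\Lambda .
$$
By (H2), each of the three terms is symmetric in $f$ and $g$. Cauchy–Schwarz, this symmetry, and Lemma 2(b) with $\beta=0$ give, for every $f\in H$,
$$
|Kf|^2\le(\bar K1)\,\bar K(f^2)\le \frac{C}{\langle z\rangle}\bar K(f^2),\qquad \int\bar K(f^2)\,dz=\int f^2\,\bar K1\,dz\le C\|f\|_H^2 .
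$$
Thus $K$ is bounded and symmetric on $H$, and $K_N\to K$ in operator norm.

For an orthonormal basis $(e_l)$ of $H$, Lemma 2(c) gives $\sum_l|K_Ne_l(z)|^2\le C_N^2\mathbf 1_{\{\langle z\rangle\le N\}}$. So $K_N$ is Hilbert–Schmidt and $K$ is compact. By Weyl's theorem, the essential spectrum of the self-adjoint operator $L$ lies in $[\nu_0,\infty)$.

*Weak forms.* Again by (H2),
$$
(Lf,f)=\frac14\int(\phi'+\phi_*'-\phi-\phi_*)^2\,d\Lambda,\qquad (\Gamma(f,f),g)=\frac12\int\phi\phi_*\,(\psi'+\psi_*'-\psi-\psi_*)\,d\Lambda .
$$
The first identity holds on the domain of $L$. The second holds for bounded $f$ and $g\in\mathcal N$, and its right side then vanishes by the conservation laws. Hence $P\Gamma(f,f)=0$, $L\ge0$ and $\mathcal N\subset\ker L$.

Since $0$ is outside the essential spectrum, $L\ge c$ on $(\ker L)^\perp$. It remains to prove the classical fact that $\ker L\subset\mathcal N$.

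*Collision invariants.* Let $Lf=0$. Then $\phi+\phi_*=\phi'+\phi_*'$ for almost every $(z,z_*,\theta)$. Fix a pair of species and a typical $\theta$. By (1), $\phi+\phi_*$ is a function of $(V,E)$ alone. It is locally integrable on the open set where the polyatomic internal energies are positive.

In the coordinates $(V,u,I,I_*)$, the flows of the fields $u\times\nabla_u$ preserve $V$, $E$ and Lebesgue measure. So do the flows of $\nabla_u-\mu u\,\partial_I$ when $i$ is polyatomic. These fields therefore annihilate $\phi+\phi_*$ as a distribution. With $G_i=m_i^{-1}\nabla_v\phi(i,\cdot)$, this reads
$$
(v-v_*)\times\big(G_i(z)-G_j(z_*)\big)=0,\qquad G_i(z)-G_j(z_*)=(v-v_*)\,\partial_I\phi(z), \tag{13}
$$
the second identity holding for polyatomic $i$.

Test the first identity against $\chi(z_*)\in C_c^\infty$ with $\int\chi=0$ and $\int v_*\chi=y$. This shows that $y\times G_i$ is an affine function of $v$ alone. Since $y\in\mathbb R^3$ is arbitrary, $G_i=A_iv+p_i$ with a constant matrix $A_i$ and a constant vector $p_i$.

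Substitute this back into the first identity. The linear terms give $p_i=p_j=:p$. The terms quadratic in $v$ give $v\times A_iv=0$, so $A_i$ is a scalar. The mixed terms show that this scalar, $\alpha_0$, is independent of $i$. Finally, the second identity in (13) gives $\partial_I\phi=\alpha_0$. Thus $f\in\mathcal N$. ∎

## 4. Decay in $L^2$

**Lemma 4.** *For $k\in\mathbb R^3$, let $T$ be multiplication by $\mathrm i\,k\cdot v$, and let $\kappa=|k|/\sqrt{1+|k|^2}$. Then, uniformly in $k$,*
$$
\|e^{-t(L+T)}\|_{H\to H}\le Ce^{-c\kappa^2t}.
$$

*Proof.* All norms in this proof are those of $H$ or of operators on $H$. Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $\mathcal N+v_1\mathcal N+v_2\mathcal N+v_3\mathcal N$, and set
$$
S=-\frac{\mathrm i}{1+|k|^2}\,\Pi\,(k\cdot\nabla_v)\,\Pi .
$$
On each species, the range of $\Pi$ consists of polynomials times $\sqrt M$. Hence $S$ is self-adjoint, and
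$$
\|S\|+\|LS\|\le C\kappa,\qquad\|TS\|\le C\kappa^2 .
$$

Put $\Theta(f)=-2\operatorname{Re}(f,TSf)$. This equals $2\operatorname{Re}(Tf,Sf)$ when $Tf\in H$. If $f\in\mathcal N$, then $\Pi$ fixes both $f$ and $Tf$, and integration by parts gives
$$
\Theta(f)=-\frac1{1+|k|^2}\int(k\cdot v)\,k\cdot\nabla_v|f|^2\,dz=\kappa^2\|f\|^2 .
$$
So the quadratic form $\Theta(f)-\kappa^2\|f\|^2$ vanishes on $\mathcal N$ and has norm at most $C\kappa^2$. For general $f$ it is therefore bounded in absolute value by $C\kappa^2\|f\|\|f^\perp\|$.

Let $\partial_tf=-(L+T)f$, with initial value in the domain of $L+T$. Then
$$
\begin{aligned}
\frac d{dt}(Sf,f)&=-\Theta(f)-2\operatorname{Re}(f^\perp,LSf)\\
&\le-\kappa^2\|f\|^2+C\kappa\|f\|\|f^\perp\|\le-\tfrac12\kappa^2\|f\|^2+C\|f^\perp\|^2 .
\end{aligned}
$$
Lemma 3 gives $\frac d{dt}\|f\|^2\le-c\|f^\perp\|^2$. For a small $\delta>0$ independent of $k$, the functional $\mathcal E=\|f\|^2+\delta(Sf,f)$ is thus comparable to $\|f\|^2$ and satisfies $\mathcal E'\le-c\kappa^2\mathcal E$. Gronwall's inequality and density finish the proof. ∎

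Let
$$
U(t)f(x,z)=e^{-\nu(z)t}f(x-tv,z).
$$
Let $\mathcal G(t)$ be the semigroup on $L^2=L^2(\Omega\times Z)$ obtained by adding the bounded operator $K$ to the generator of $U$. On the Fourier mode $k$ it acts as $e^{-t(L+T)}$.

The set $\{\langle z\rangle\le r\}$ has measure $O(r^5)$, so the hypothesis $\beta>\gamma+5/2$ gives $\nu/w\in H$. Consequently $X$ embeds in $L^2$, and
$$
\|f\|_{L^2}+\sup_k\|\hat f(k)\|_H\le C\|f/\nu\|_Y .
$$

On $\mathbb R^3$, apply Plancherel's theorem and Lemma 4. The modes $|k|>1$ decay exponentially, and $\int_{|k|\le1}e^{-c|k|^2t}dk\le C(1+t)^{-3/2}$.

On $\mathbb T^3$, the nonzero modes decay at a uniform exponential rate. The zero mode is bounded, and by Lemma 3 it decays exponentially if $P\int f\,dx=0$.

Hence, for some $\lambda\in(0,\nu_0/2]$,
$$
\|\mathcal G(t)f\|_{L^2}\le C\|f/\nu\|_Y\times
\begin{cases}
(1+t)^{-3/4},&\Omega=\mathbb R^3,\\
e^{-\lambda t},&\Omega=\mathbb T^3,\ P\int f\,dx=0,\\
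1,&\Omega=\mathbb T^3 .
\end{cases}\tag{14}
$$

## 5. Decay in the weighted norm

Fix one of the three cases of the theorem, with $\lambda$ as in (14). Put
$$
\|f\|_\omega=\sup_t\omega(t)\|f(t)\|_X,\qquad \mathcal Ug(t)=\int_0^tU(\tau)g(t-\tau)\,d\tau ,
$$
where the integral is taken pointwise in $(x,z)$. In all three cases,
$$
\omega(t)\le\omega(\tau)\,\omega(t-\tau),\qquad\omega(\tau)\le Ce^{\nu_0\tau/2}. \tag{15}
$$
Since $\int_0^\infty\nu e^{-\nu\tau/2}d\tau=2$ for every $z$, it follows that
$$
\|\mathcal Ug\|_\omega\le C\|g/\nu\|_\omega\le C\|g\|_\omega. \tag{16}
$$

**Proposition 5.** *Suppose that $Pg=0$ and*
$$
D:=\|f_0\|_Y+\sup_t\omega(t)^2\|g(t)/\nu\|_Y<\infty .
$$
*In case 2, suppose also that $P\int f_0\,dx=0$. Then the equation*
$$
f=U(\cdot)f_0+\mathcal U(Kf+g) \tag{17}
$$
*has a unique solution that is locally bounded in time with values in $X$, and $\|f\|_\omega\le CD$.*

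*Proof.* Put $h=U(\cdot)f_0+\mathcal Ug$. By (15) and (16), $\|h\|_\omega\le CD$. Since $K$ is bounded on $X$ and on $L^2$, the Volterra equation $f=h+\mathcal UKf$ is uniquely solvable in both spaces by its Neumann series. In $L^2$ the solution is
$$
f(t)=\mathcal G(t)f_0+\int_0^t\mathcal G(t-s)g(s)\,ds .
$$
Apply (14). On the torus, its exponential bound applies to $g(s)$ because $Pg=0$. On $\mathbb R^3$ we use
$$
\int_0^t(1+t-s)^{-3/4}(1+s)^{-3/2}ds\le C(1+t)^{-3/4},
$$
and on $\mathbb T^3$ we use $\int_0^te^{-\lambda(t-s)}\omega(s)^{-2}ds\le C/\omega(t)$. In all cases,
$$
\omega(t)\|f(t)\|_{L^2}\le CD. \tag{18}
$$

Next we show that two collisions separated by a free flight map $L^2$ to $X$:
$$
\|K_NU(\tau)K_N\phi\|_X\le C_Ne^{-\nu_0\tau}\|\phi\|_{L^2}\qquad(\tau\ge1/N). \tag{19}
$$
Let $\varrho(x)=\|\phi(x,\cdot)\|_H$. Two applications of Lemma 2(c) give
$$
w(z)^2\,|K_NU(\tau)K_N\phi(x,z)|^2\le C_Ne^{-2\nu_0\tau}\int_{|y|\le N}\varrho(x-\tau y)^2\,dy .
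$$
Integrating in $x$ gives the bound for $[\,\cdot\,]_2$. For $[\,\cdot\,]_\infty$, the substitution $x'=x-\tau y$ bounds the last integral by $C\tau^{-3}(1+N\tau)^3\|\phi\|_{L^2}^2\le CN^3\|\phi\|_{L^2}^2$. Here the factor $C(1+N\tau)^3$ bounds the number of times a ball of radius $N\tau$ covers the torus. This proves (19).

For the rest of the proof, take $\|\cdot\|_\omega$ over a finite interval $[0,t_1]$, so that $\|f\|_\omega<\infty$. Iterating the equation gives
$$
f=h+\mathcal UKh+\mathcal UK\,\mathcal UKf .
$$
Replace both operators $K$ in the last term by $K_N$. By (12) and (16),
$$
\|f\|_\omega\le CD+\frac CN\|f\|_\omega+C\sup_{t\le t_1}\,\omega(t)\int_0^t\|K_NU(\tau)K_Nf(t-\tau)\|_X\,d\tau .
$$
By (12) and (15), the range $\tau<1/N$ contributes at most $CN^{-1}\|f\|_\omega$. By (15), (18) and (19), the range $\tau\ge1/N$ contributes at most $C_ND$. Hence
$$
\|f\|_\omega\le C_ND+CN^{-1}\|f\|_\omega,
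$$
with constants independent of $t_1$. Fix $N$ large, absorb the last term, and let $t_1\to\infty$. ∎

## 6. Proof of the theorem

By an integrating factor along characteristics, the mild form of (3) is equivalent to (17) with $g=\Gamma(f,f)$.

**Existence and decay.** For $h$ with $\|h\|_\omega<\infty$, let $\Psi(h)$ solve (17) with $g=\Gamma(h,h)$. Lemma 3 gives $Pg=0$. By (11), bilinearity and Proposition 5,
$$
\|\Psi(h)\|_\omega\le C_0\big(\|f_0\|_Y+\|h\|_\omega^2\big),
$$
$$
\|\Psi(h)-\Psi(\tilde h)\|_\omega\le C_0\big(\|h\|_\omega+\|\tilde h\|_\omega\big)\|h-\tilde h\|_\omega .
$$
If $8C_0^2\varepsilon\le1$, then $\Psi$ is a contraction of the ball $\|h\|_\omega\le2C_0\|f_0\|_Y$. Its fixed point $f$ is a global mild solution with the stated bound. In particular, $|f(t)|_\infty\le C\varepsilon$ for all $t$.

The two remaining steps use Lemma 2(a) and (b) with $\beta=0$:
$$
\bar K1\le C,\qquad|\Gamma^\pm(g,h)|\le C\nu\,|g|_\infty|h|_\infty. \tag{20}
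$$

**Uniqueness.** Let $\tilde f$ be any mild solution with the same datum, not necessarily small, and fix $t_1<\infty$. Since $\nu\le Cw$, Lemma 2 gives a constant $A$ such that $|K\tilde f+\Gamma(\tilde f,\tilde f)|\le A$ on $[0,t_1]$.

Suppose that $\tilde f(t_0)=f(t_0)$ and $[t_0,t_0+\tau]\subset[0,t_1]$. On this interval, Duhamel's formula gives $|\tilde f(t)|_\infty\le C\varepsilon+A\tau$. Let $d$ be the supremum of $|\tilde f(t)-f(t)|_\infty$ over the interval. Subtracting the two Duhamel formulas and using (20), we get
$$
d\le C(\tau+\varepsilon+A\tau)\,d ,
$$
with $C$ independent of $A$. If $C\varepsilon\le1/2$, then $d=0$ for a small $\tau$ independent of $t_0$. Finitely many steps cover $[0,t_1]$.

**Positivity.** The function $h=F/\sqrt M=\sqrt M+f$ satisfies
$$
(\partial_t+v\cdot\nabla_x+\tilde\nu)h=\Gamma^+(h,h),\qquad\tilde\nu=\nu+\Gamma^-(1,f).
$$
By (20), $\tilde\nu\ge\nu/2$ when $\varepsilon$ is small. The positive and negative parts of $h$ satisfy $h_+\le\sqrt M+C\varepsilon$ and $h_-\le C\varepsilon$. Hence, again by (20),
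$$
\Gamma^+(h,h)\ge-\Gamma^+(h_+,h_-)-\Gamma^+(h_-,h_+)\ge-C(1+\varepsilon\nu)\,|h_-|_\infty .
$$
Suppose that $h(t_0)\ge0$, and let $d$ be the supremum of $|h_-(t)|_\infty$ over $[t_0,t_0+\tau]$. Integration along characteristics gives
$$
d\le Cd\,\sup_z\int_0^\tau e^{-\nu s/2}(1+\varepsilon\nu)\,ds\le C(\tau+2\varepsilon)\,d .
$$
Thus $d=0$ when $\tau$ and $\varepsilon$ are small, independently of $t_0$. Starting from $F_0\ge0$ and iterating, we obtain $F(t)\ge0$ for all $t$. ∎
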